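\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\NP}{\mathsf{NP}}

\title{Tight Approximation Algorithms for Balanced Star Districting\\ on Planar and Minor-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In balanced star districting, every vertex of a graph carries two populations. The task is to cover as much population as possible by vertex-disjoint stars, in each of which both populations have at least a $1/c$ share. Dharangutte, Gao, Huang, and Yu (FORC 2025) gave an $O(\log n)$-approximation on planar and minor-free graphs and an $O(1)$-approximation on outerplanar graphs. Chen et al.\ (FORC 2026) replaced the logarithm by a constant that depends on the excluded minor.

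We determine the approximation threshold on every proper minor-closed class, for every fixed $c>2$. We give a deterministic $(2+\eps)$-approximation whatever the excluded minor is. We also show that a $(2-\eps)$-approximation is $\NP$-hard already on the planar graphs $K_{2,t}$. These graphs are the only obstruction: every minor-closed class that omits one of them, such as the outerplanar graphs, admits a PTAS. The balance constraint is not relaxed in these results. The main step is an exchange argument which shows that nearly half of the optimum is attained by districts whose balance can be certified with rounded numbers.
\end{abstract}

\section{Introduction}

We consider the \emph{$c$-balanced star districting} problem of Dharangutte, Gao, Huang, and Yu~\cite{DGHY}. The input is a graph with two populations on each vertex. A star district consists of a center and some of its neighbors, and it is $c$-balanced if each population makes up at least a $1/c$ fraction of its total. We look for disjoint balanced star districts that together contain as much population as possible.

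The model comes from political redistricting. Vertices are towns, edges record common borders, and the two populations are political or demographic groups. The star shape keeps a district contiguous and compact, and balance ensures that both groups are represented in it. Since adjacency graphs of maps are planar, planar graphs are the central case.

The main theorem of~\cite{DGHY} gives approximation ratios $O(\sqrt n)$ on general graphs, $O(\log n)$ on planar graphs, $O(h^2\log n)$ on graphs excluding an $h$-vertex minor, and $O(1)$ on outerplanar graphs. Only the first of these was shown to be nearly tight. Chen, Chou, Dharangutte, Gao, Huang, and Yu~\cite{CCDGHY} later proved that the same algorithm has a constant ratio on every minor-free class, with a bound that depends on the class. They also obtained ratio $1+\eps$ on apex-minor-free graphs when districts may violate the balance constraint slightly. To our knowledge, nothing beyond $\NP$-hardness of the exact problem was known as a lower bound on planar graphs. In this paper we close the gap for all of these graph classes.

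\subsection{Our Results and Technical Overview}

Fix $c>2$ and a proper minor-closed class $\cG$, and assume $\mathsf P\ne\NP$. We prove that the infimum of the approximation ratios achievable on $\cG$ in polynomial time is
\[
2\quad\text{if $\cG$ contains $K_{2,t}$ for every $t$,}\qquad\text{and}\qquad 1\quad\text{otherwise.}
\]
Theorem~\ref{thm:hard} is the lower bound and Theorem~\ref{thm:main} gives the algorithms. Table~\ref{tab:results} compares them with earlier work. The assumption $c>2$ is necessary, since for $c=2$ no finite ratio is achievable even on trees (Section~\ref{sec:hardness}).

\begin{table}[htbp]
\caption{Approximation ratios for $c$-balanced star districting, for constants $c>2$ and $\eps>0$. Bold entries cannot be improved by a constant factor beyond $\eps$, unless $\mathsf P=\NP$.}\label{tab:results}
\centering\small\medskip
\begin{tabular}{lcccl}
\toprule
Graph type & \cite{DGHY} & \cite{CCDGHY} & This paper & Note\\
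\midrule
Planar & $O(\log n)$ & $O(1)$ & $\boldsymbol{2+\eps}$ & Theorems~\ref{thm:hard}, \ref{thm:main}\\
$K_h$-minor-free, $h\ge4$ & $O(h^2\log n)$ & $O_h(1)$ & $\boldsymbol{2+\eps}$ & Theorems~\ref{thm:hard}, \ref{thm:main}\\
Outerplanar & $O(1)$ & $O(1)$ & $\boldsymbol{1+\eps}$ & Theorem~\ref{thm:main}\\
$K_{2,t}$-minor-free & $O(t^2\log n)$ & $O_t(1)$ & $\boldsymbol{1+\eps}$ & Theorem~\ref{thm:main}\\
\midrule
$H$-minor-free, relaxed balance & -- & $1+\eps$ for apex $H$ & $1+\eps$ & Theorem~\ref{thm:ptas}\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{The Numerical Obstacle.}
A natural plan is to reduce to bounded treewidth by Baker's technique and then use dynamic programming. The reduction works, but the problem is hard to approximate even at treewidth two. Two centers with many common neighbors may have to split them exactly, and this encodes \textsc{Partition}. A dynamic program cannot store exact partial sums, and it cannot round them either, because a district may satisfy its balance constraint with no slack.

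\paragraph{Cores.}
We call a subset of a district a \emph{core} if the slack in each balance inequality is at least the absolute contribution of any single vertex outside that subset. Once a core is known, it can be evaluated exactly and the other vertices can be rounded. On graphs of bounded treewidth we can therefore compete with all districtings whose cores come from a given family of polynomial size. Our main lemma constructs such a family that loses only a factor $2+\eps$.

\paragraph{Creating Slack by Exchanges.}
Take an optimal solution. Each center scans its neighbors, starting with those that help its tighter inequality most, and stops after it has seen enough vertices outside its own district. The scanned part of the district has a short description. It essentially becomes a core as soon as the district acquires one of the outside vertices that were seen.

If those vertices belong to many different districts, then dissolving a small random fraction of all districts is likely to free one of them. Without a $K_{2,t}$ subgraph this is the only case, and we get a PTAS. Otherwise the district may depend on one particular other district being dissolved. If the dependencies formed a forest, we could two-color it and keep the heavier side. An odd cycle would raise the loss to as much as $3$. We avoid this with a second scan, which skips the vertices described by the first. By alternating between the two scans we ensure that, on every cycle, some district can hand a vertex to its predecessor without being dissolved. This breaks the cycle at negligible cost.

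\subsection{Related Work}

\paragraph{Districting.}
The closest works are~\cite{DGHY} and~\cite{CCDGHY}, which also survey the redistricting literature. Their guarantees for exact balance on minor-free graphs come from rounding a packing linear program, which we do not use. We do use an observation behind the FPTAS of~\cite{DGHY} for complete graphs and trees: when $c>2$, only one of the two balance inequalities can be close to tight. Baker's technique and dynamic programming over tree decompositions were applied to districting in~\cite{CCDGHY}, under relaxed balance. That paper also treats districts of larger radius and classes of bounded expansion, and our results do not cover those settings.

\paragraph{Algorithms.}
Baker's technique~\cite{Baker} was extended to apex-minor-free graphs by Eppstein~\cite{Eppstein} and to all minor-free graphs by Grohe~\cite{Grohe}. Our reduction to bounded treewidth is a direct consequence of Dvo\v{r}\'ak's thin systems of overlays~\cite{Dvorak}. The rounding outside a core is the usual knapsack scaling~\cite{IK}. A center that needs neighbors to repair its imbalance resembles a bin in bin covering~\cite{AJKL,HS}, and our lower bound adapts the standard reduction from \textsc{Partition} to that problem. An error of one item per bin is also familiar from the generalized assignment problem~\cite{ST}. The new ingredient here is Lemma~\ref{lem:structure}.

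\subsection{Open Problems}

The degree of our polynomial running time depends on $\cG$, $c$, and $\eps$, and it is large. Can ratio $2+\eps$ be achieved on planar graphs in time $f(c,\eps)$ times a fixed polynomial? Our bounds also leave open whether ratio exactly $2$ is achievable. Finally, we do not know the threshold for districts of radius two or more. There, moving one vertex can disconnect others from their center, and our exchange argument does not apply.

\section{Preliminaries}

Let $G=(V,E)$ be a simple graph on $n$ vertices, and write $N(v)$ and $N[v]$ for the open and closed neighborhoods of $v$. A function $g$ on vertices is extended to sets by $g(S)=\sum_{x\in S}g(x)$.

\paragraph{$c$-Balanced Star Districting.}
The populations $p_1,p_2:V\to\mathbb Z_{\ge0}$ are given in binary, and $w=p_1+p_2$ is the \emph{weight}. A set $S$ is a \emph{star district} with \emph{center} $v$ if $v\in S\subseteq N[v]$. For a fixed rational $c\ge2$, the district is \emph{$c$-balanced} if $p_1(S),p_2(S)\ge w(S)/c$. A \emph{star districting} $\cT$ is a collection of pairwise disjoint star districts, and $w(\cT)$ is their total weight. It is $c$-balanced if all its districts are. We write $\OPT$ for the maximum weight of a $c$-balanced star districting. A \emph{$\rho$-approximation} is a $c$-balanced star districting of weight at least $\OPT/\rho$.

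As in~\cite{DGHY}, put $\ell_1=(c-1)p_1-p_2$ and $\ell_2=(c-1)p_2-p_1$. Then $S$ is $c$-balanced if and only if $\ell_1(S)\ge0$ and $\ell_2(S)\ge0$. For every vertex $x$ and $j\in\{1,2\}$,
\begin{equation}\label{eq:basic}
\ell_1(x)+\ell_2(x)=(c-2)\,w(x)\qquad\text{and}\qquad|\ell_j(x)|\le(c-1)\,w(x).
\end{equation}

\paragraph{Graph Types.}
A class of graphs is \emph{proper minor-closed} if it is closed under taking minors and does not contain all graphs. For each such class there is a constant $d$ such that every member has a vertex of degree at most $d$~\cite{Mader}. Repeatedly removing such a vertex yields, in polynomial time, an orientation with all out-degrees at most $d$. The complete bipartite graph $K_{2,t}$ is planar and has treewidth at most two, so it is $K_4$-minor-free. The graph $K_{2,3}$ is not outerplanar.

\section{Hardness Results}\label{sec:hardness}

We begin with the lower bound, which is proved in Appendix~\ref{app:hard}.

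\begin{theorem}\label{thm:hard}
For every fixed rational $c>2$ and every $\eps\in(0,1)$, it is $\NP$-hard to compute a $(2-\eps)$-approximation for $c$-balanced star districting on the graphs $K_{2,t}$, $t\ge2$.
\end{theorem}

\paragraph{Remark.}
For $c=2$, the subset sum reduction of~\cite{DGHY} rules out every finite ratio. It builds a star whose center has populations $(0,X)$ and whose leaves have populations $(s_k,0)$, where $\sum_k s_k=2X>0$. The optimum is positive exactly when some of the $s_k$ sum to $X$.

\section[A Tight Algorithm for c-Balanced Star Districting]{A Tight Algorithm for $c$-Balanced Star Districting}\label{sec:algorithm}

This section proves the matching upper bounds.

\begin{theorem}\label{thm:main}
Fix a proper minor-closed class $\cG$, a rational $c>2$, and $\eps>0$. There is a deterministic polynomial-time algorithm that, given $G\in\cG$ and populations $p_1,p_2$, returns a $c$-balanced star districting $\cT$ with the following guarantees.
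\begin{enumerate}[itemsep=0pt,label=(\arabic*)]
\item $\cT$ is a $(2+\eps)$-approximation.
\item If $K_{2,t}\notin\cG$ for some $t$, then $\cT$ is a $(1+\eps)$-approximation.
\end{enumerate}
\end{theorem}

Section~\ref{sec:cores} defines cores and uses them on graphs of bounded treewidth. Section~\ref{sec:family} states the main lemma and constructs a family of candidate cores. Sections~\ref{sec:scans} to~\ref{sec:exchange} prove the main lemma by modifying an optimal solution. Section~\ref{sec:minorfree} reduces minor-free graphs to bounded treewidth and completes the proof.

\subsection{Cores and Graphs of Bounded Treewidth}\label{sec:cores}

\begin{definition}
A set $F$ is a \emph{core} of a star district $S$ if $F\subseteq S$ and
\[
\ell_j(S)\ \ge\ \max\bigl(\{0\}\cup\{|\ell_j(x)|:x\in S\setminus F\}\bigr)\qquad\text{for }j=1,2.
\]
For a family $\cF$ of vertex sets, a star districting is \emph{$\cF$-robust} if each of its districts has a core in $\cF$.
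\end{definition}

Every balanced district is a core of itself, so the difficulty is to keep $\cF$ small. To make use of a small family, we describe districts by counters. A \emph{template with bound $B$} is a tuple $(v,A,g,\Phi)$, where $v\in V$, $A\subseteq V$, $g:A\to\{-B,\dots,B\}^3$, and $\Phi\subseteq\mathbb Z^3$ is given by a constant number of rational linear inequalities. The template \emph{accepts} $S$ if $v\in S\subseteq A\cap N[v]$ and $g(S)\in\Phi$. The next lemma is a routine dynamic program, given in Appendix~\ref{app:dp}.

\begin{lemma}\label{lem:dp}
Fix $k$. Given a vertex-weighted graph of treewidth at most $k$ and a list of templates with bound $B$, we can find a maximum-weight collection of disjoint sets, each accepted by some template, in time polynomial in $B$ and the input length.
\end{lemma}

\begin{lemma}\label{lem:robust}
Fix $k$. Given an instance of treewidth at most $k$ and an explicitly listed family $\cF$, we can find in polynomial time a $c$-balanced star districting that weighs at least as much as every $\cF$-robust star districting.
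\end{lemma}

\begin{proof}
Create one template for each choice of $v\in V$, $F\in\cF$, and $m_j\in\{0\}\cup\{|\ell_j(x)|:x\in V\}$ for $j=1,2$. Its set $A$ consists of $F$ and all vertices $x$ with $|\ell_1(x)|\le m_1$ and $|\ell_2(x)|\le m_2$. With the convention $0/0=0$, let
\[
g(x)=\begin{cases}(1,0,0)&\text{if }x\in F,\\
\bigl(0,\lfloor n\ell_1(x)/m_1\rfloor,\lfloor n\ell_2(x)/m_2\rfloor\bigr)&\text{if }x\in A\setminus F.\end{cases}
\]
Let $\Phi$ consist of the triples $(z_0,z_1,z_2)$ with $z_0=|F|$ and $\ell_j(F)+m_jz_j/n\ge0$ for $j=1,2$. There are $O(n^3|\cF|)$ templates, all with bound $n$.

Let $S\subseteq A$ and $g(S)=(z_0,z_1,z_2)$. We have $z_0=|F|$ exactly when $F\subseteq S$. In that case each of the at most $n$ vertices of $S\setminus F$ is rounded down by at most $m_j/n$, so
\[
\ell_j(S)-m_j\ \le\ \ell_j(F)+m_jz_j/n\ \le\ \ell_j(S).
\]
By the right inequality, every accepted set is a $c$-balanced star district. By the left inequality, a star district $S$ with core $F\in\cF$ is accepted when $v$ is its center and $m_j=\max(\{0\}\cup\{|\ell_j(x)|:x\in S\setminus F\})$. Now apply Lemma~\ref{lem:dp}.
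\end{proof}

\subsection{A Polynomial Family of Cores}\label{sec:family}

The main lemma needs only that the graph has an orientation of bounded out-degree.

\begin{lemma}\label{lem:structure}
Fix $c>2$, integers $d\ge1$ and $M\ge2d$, and $0<\delta\le\frac{c-2}{10(c-1)}$. Given an instance on a graph $G$ and an orientation of $G$ with out-degrees at most $d$, we can list in polynomial time a family $\cF$ with the following properties.
\begin{enumerate}[itemsep=0pt,label=(\arabic*)]
\item $G$ has an $\cF$-robust star districting of weight at least $(1-4\delta)\OPT/2$.
\item If $G$ has no $K_{2,M-1}$ subgraph, it has one of weight at least $(1-4\delta)\OPT$.
\end{enumerate}
\end{lemma}

\paragraph{The Construction.}
Put $K=\lceil4d/\delta^2\rceil$ and $\kappa=d+3+\lfloor1/\delta\rfloor$, and let $\Theta=\{0\}\cup\{w(x):x\in V\}$. For $v\in V$, $j\in\{1,2\}$, and $\theta\in\Theta$, let $L(v,j,\theta)$ be the list of in-neighbors $x$ of $v$ with $w(x)\le\theta$ and $\ell_j(x)>0$. The list is sorted by non-increasing $\ell_j$, with ties broken by a fixed order of $V$. Let $\cP$ be the family of all prefixes of these lists, regarded as sets. Then $|\cP|=O(n^3)$.

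Let $\cF_0=\{\emptyset\}$. For $r=1,2$, let $\cF_r$ consist of all sets
\begin{equation}\label{eq:family}
X\cup\bigl(P\setminus(Y\cup C_1\cup\dots\cup C_q)\bigr),
\end{equation}
where $X,Y\subseteq V$, $|X|\le\kappa$, $|Y|\le KM$, $P\in\cP$, $0\le q\le K$, and $C_1,\dots,C_q\in\cF_{r-1}$. The number of choices is at most $(n+1)^{\kappa+KM}|\cP|\,(|\cF_{r-1}|+1)^K$. Hence $\cF=\cF_1\cup\cF_2$ has size $n^{O(K^2M)}$ and can be listed in polynomial time.

The rest of the proof of Lemma~\ref{lem:structure} is an existence argument. The algorithm does not carry out any of its steps.

\subsection{Scanning an Optimal Solution}\label{sec:scans}

Fix an optimal solution $\{S_i:i\in I\}$. Choose a center $v_i$ of each $S_i$, and put $W_i=w(S_i)$. Choose $j(i)\in\{1,2\}$ to minimize $\ell_{j(i)}(S_i)$, and write $a_i=\ell_{j(i)}$ and $b_i=\ell_{3-j(i)}$. By~\eqref{eq:basic},
\begin{equation}\label{eq:start}
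a_i(S_i)\ge0\qquad\text{and}\qquad b_i(S_i)\ge\tfrac{c-2}{2}\,W_i\ge5(c-1)\delta W_i.
\end{equation}

Let $L_i=L(v_i,j(i),\theta_i)$, where $\theta_i$ is the largest element of $\Theta$ not exceeding $\delta W_i$. Thus $L_i$ lists all in-neighbors $x$ of $v_i$ with $w(x)\le\delta W_i$ and $a_i(x)>0$, whether or not they belong to $S_i$. Since the centers are distinct, every vertex appears on at most $d$ of the lists $L_i$.

The \emph{exceptional set} $E_i\subseteq S_i$ consists of $v_i$, the out-neighbors of $v_i$ in $S_i$, and the vertices of $S_i$ of weight more than $\delta W_i$. We have $|E_i|\le\kappa-2$, and
\begin{equation}\label{eq:ordinary}
\text{every $x\in S_i\setminus E_i$ has $w(x)\le\delta W_i$, and lies on $L_i$ if $a_i(x)>0$.}
\end{equation}

Partition $V$ into \emph{cells}: the districts $S_i$, and one \emph{vacant} cell $\{x\}$ for each uncovered vertex $x$. A cell other than $S_i$ is \emph{foreign} to $i$.

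\paragraph{The Two Scans.}
Put $C_i^0=\emptyset$ for all $i$. First for $r=1$ and then for $r=2$, and for every $i\in I$, let $P_i^r$ be the shortest prefix of $L_i$ that satisfies at least one of the following conditions:
\begin{enumerate}[itemsep=0pt,label=(\Alph*)]
\item it meets at least $K$ cells foreign to $i$;
\item for some $u\in I\setminus\{i\}$, it contains at least $M$ vertices of $S_u\setminus C_u^{r-1}$.
\end{enumerate}
If there is no such prefix, let $P_i^r=L_i$. Then define
\[
C_i^r=E_i\cup(P_i^r\cap S_i)\ \subseteq\ S_i.
\]
The scan $(i,r)$ is \emph{spread} if $P_i^r$ satisfies (A). It is \emph{dependent} if $P_i^r$ satisfies (B) but not (A), and in this case we fix an index $f_r(i)=u$ witnessing (B). Otherwise the scan is \emph{exhaustive}, and $P_i^r=L_i$.

\begin{lemma}\label{lem:describe}
For all $i\in I$, $r\in\{1,2\}$, and $Q\subseteq V$ with $|Q|\le2$, we have $C_i^r\cup Q\in\cF_r$.
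\end{lemma}

\begin{proof}
By induction on $r$, we may assume that $C_u^{r-1}\in\cF_{r-1}$ for all $u$. Extending a prefix by one vertex raises each count in (A) and (B) by at most one. So $P_i^r$ meets at most $K$ foreign cells, and it contains at most $M$ vertices of $S_u\setminus C_u^{r-1}$ for each $u\ne i$.

Let $U$ be the set of indices $u\ne i$ for which $S_u$ meets $P_i^r$. Put $C=\bigcup_{u\in U}C_u^{r-1}$ and $Y=P_i^r\setminus(S_i\cup C)$. Then $|U|\le K$ and $|Y|\le KM$. Since $C$ is disjoint from $S_i$, we have $P_i^r\cap S_i=P_i^r\setminus(Y\cup C)$. Taking $X=E_i\cup Q$ expresses $C_i^r\cup Q$ in the form~\eqref{eq:family}.
\end{proof}

\subsection{Choosing the Surviving Districts}\label{sec:survivors}

Each district will use one of its two scans. Given a choice of \emph{levels} $r:I\to\{1,2\}$, the \emph{dependency digraph} $D$ has vertex set $I$ and an arc $i\to f_{r(i)}(i)$ whenever the scan $(i,r(i))$ is dependent. It has no loops and its out-degrees are at most one. In particular, its directed cycles are vertex-disjoint.

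\begin{lemma}\label{lem:levels}
The levels can be chosen so that every directed cycle of $D$ contains an arc $i\to u$ with $r(i)=2$ and $r(u)=1$.
\end{lemma}

\begin{proof}
Assign the levels along walks. Start a walk at any index without a level, and give that index level $1$. Suppose that $i$ has just received its level. If the scan $(i,r(i))$ is dependent and $u=f_{r(i)}(i)$ has no level yet, set $r(u)=3-r(i)$ and continue from $u$. Otherwise end the walk. Repeat until all indices have levels.

On a directed cycle of $D$, consider the index that received its level first. Its successor had no level at that time, and so received the opposite level. Both levels therefore occur on the cycle, and some arc of the cycle leads from level $2$ to level $1$.
\end{proof}

Fix such levels, and write $P_i=P_i^{r(i)}$ and $C_i=C_i^{r(i)}$. We call $i$ spread, dependent, or exhaustive according to the scan $(i,r(i))$. On each directed cycle, choose one arc $i\to u$ as in Lemma~\ref{lem:levels} and call it a \emph{loan arc}, with \emph{borrower} $i$ and \emph{lender} $u$. All other arcs are \emph{ordinary}. A lender lies on exactly one cycle and has level $1$. Hence
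\begin{equation}\label{eq:lender}
\text{a lender is dependent, has exactly one borrower, and is not itself a borrower.}
\end{equation}

\begin{lemma}\label{lem:survivors}
There is a set $J\subseteq I$ with the following properties.
\begin{enumerate}[itemsep=0pt,label=(\roman*)]
\item No ordinary arc has both ends in $J$.
\item For each spread $i\in J$, at least $2d$ vertices of $P_i$ lie outside $\bigcup_{u\in J}S_u$.
\item $\sum_{i\in J}W_i\ge(1-2\delta)\OPT/2$. If $G$ has no $K_{2,M-1}$ subgraph, then $\sum_{i\in J}W_i\ge(1-2\delta)\OPT$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first find a set $I_0$ that satisfies (i). Suppose that $G$ has no $K_{2,M-1}$ subgraph. For $u\ne i$, every vertex of $L_i\cap S_u$ other than $v_u$ is a common neighbor of $v_i$ and $v_u$. So $|L_i\cap S_u|\le M-1$, condition (B) never holds, and $D$ has no arcs. In this case take $I_0=I$.

In the other case, note that the ordinary arcs form an acyclic digraph with out-degrees at most one. Color each index by the parity of the length of the unique maximal directed path that starts there in this digraph. The ends of each ordinary arc get different colors. Let $I_0$ be the heavier color class, so that $\sum_{i\in I_0}W_i\ge\OPT/2$.

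Now mark each index of $I$ independently with probability $\delta$. Call a cell \emph{released} if it is vacant or is a district with a marked index. Obtain $J$ from $I_0$ by removing all marked indices, and all spread indices $i$ for which $P_i$ meets fewer than $2d$ released cells. Properties (i) and (ii) hold for every outcome.

If $i$ is spread, the number of released cells met by $P_i$ stochastically dominates a binomial variable with parameters $K$ and $\delta$. This variable has mean $\delta K\ge4d/\delta\ge4d$ and variance at most $\delta K$. By Chebyshev's inequality, it is below $2d$ with probability at most $4/(\delta K)\le\delta$. So each $i\in I_0$ belongs to $J$ with probability at least $1-2\delta$, and some outcome satisfies (iii).
\end{proof}

\subsection{The Exchange Step}\label{sec:exchange}

We dissolve the districts outside $J$ and give at most two new vertices to each remaining district.

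\begin{lemma}\label{lem:gifts}
There are pairwise disjoint sets $Q_i\subseteq P_i\setminus S_i$, $i\in J$, each of size at most two, such that the following hold for all $i\in J$, where $Z_i=S_i\cap\bigcup_{u\in J}Q_u$.
\begin{enumerate}[itemsep=0pt,label=(\roman*)]
\item $|Z_i|\le1$ and $Z_i\cap C_i=\emptyset$.
\item If $i$ is not exhaustive, then $|Q_i|\ge|Z_i|+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each non-exhaustive $i\in J$, choose a set $R_i\subseteq P_i\setminus S_i$ of exactly $2d$ vertices as follows.
\begin{itemize}[itemsep=0pt]
\item If $i$ is spread, choose $R_i$ outside $\bigcup_{u\in J}S_u$, using Lemma~\ref{lem:survivors}(ii).
\item If $i$ has an ordinary arc $i\to u$, choose $R_i\subseteq S_u$, using (B) and $M\ge2d$. Here $u\notin J$ by Lemma~\ref{lem:survivors}(i).
\item If $i$ has a loan arc $i\to u$, then $r(i)=2$, so (B) lets us choose $R_i\subseteq S_u\setminus C_u^1$. Since $r(u)=1$, this means that $R_i\subseteq S_u\setminus C_u$.
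\end{itemize}
Every vertex lies on at most $d$ lists $L_i$, so any $q$ of the sets $R_i$ together contain at least $2q$ vertices. Hall's theorem, applied to two copies of each set, gives pairwise disjoint two-element subsets of the sets $R_i$. Let $Q_i$ be the subset chosen from $R_i$, except that a borrower keeps only one of its two vertices. Put $Q_i=\emptyset$ for exhaustive $i$.

Only a borrower can take a vertex from a district in $J$, and it takes that vertex from its lender. So $Z_i=\emptyset$ if $i$ is not a lender, and both claims hold. If $i$ is a lender, then~\eqref{eq:lender} gives $|Z_i|\le1$ and $|Q_i|=2$, and the third case above gives $Z_i\cap C_i=\emptyset$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
Let $i\in J$. If $a_i$ takes a negative value on $S_i\setminus E_i$, let $X_i$ consist of one vertex of $S_i\setminus E_i$ that minimizes $a_i$. Otherwise let $X_i=\emptyset$. Since $a_i$ is positive on $L_i$, the set $X_i$ is disjoint from $C_i$. Define
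\[
T_i=\bigl(S_i\setminus(X_i\cup Z_i)\bigr)\cup Q_i\qquad\text{and}\qquad F_i=C_i\cup Q_i.
\]
We have $v_i\in F_i\subseteq T_i\subseteq N[v_i]$, so $T_i$ is a star district. These districts are pairwise disjoint, because the sets $Q_u$ are pairwise disjoint and every vertex that they take from $S_i$ lies in $Z_i$. By Lemma~\ref{lem:describe}, $F_i\in\cF$. We now check that $F_i$ is a core of $T_i$, using that $T_i\setminus F_i\subseteq S_i\setminus C_i$.

\medskip\noindent\emph{The inequality for $a_i$.}
Put
\[
\alpha_i=\max\bigl(\{0\}\cup\{a_i(x):x\in L_i\setminus P_i\}\bigr)\qquad\text{and}\qquad\beta_i=-a_i(X_i)\ge0.
\]
By~\eqref{eq:ordinary}, a vertex $x\in S_i\setminus C_i$ with $a_i(x)>0$ lies in $L_i\setminus P_i$. Together with the choice of $X_i$, this gives
\begin{equation}\label{eq:range}
-\beta_i\le a_i(x)\le\alpha_i\qquad\text{for all }x\in S_i\setminus C_i.
\end{equation}
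In particular, $a_i(Z_i\setminus X_i)\le|Z_i|\alpha_i$. Since $L_i$ is sorted and $Q_i\subseteq P_i$, we also have $a_i(Q_i)\ge|Q_i|\alpha_i$. Therefore
\begin{equation}\label{eq:gain}
a_i(T_i)\ \ge\ a_i(S_i)+\beta_i+(|Q_i|-|Z_i|)\,\alpha_i\ \ge\ a_i(S_i)+\beta_i+\alpha_i.
\end{equation}
The last step uses $\alpha_i=0$ if $i$ is exhaustive, and Lemma~\ref{lem:gifts}(ii) otherwise. As $a_i(S_i)\ge0$, it follows from~\eqref{eq:range} that $a_i(T_i)$ is nonnegative and at least $|a_i(x)|$ for every $x\in T_i\setminus F_i$.

\medskip\noindent\emph{The inequality for $b_i$.}
The sets $S_i$ and $T_i$ differ in at most four vertices. Each of these lies on $L_i$ or in $S_i\setminus E_i$, and so has weight at most $\delta W_i$. By~\eqref{eq:basic} and~\eqref{eq:start},
\[
b_i(T_i)\ \ge\ b_i(S_i)-4(c-1)\delta W_i\ \ge\ (c-1)\delta W_i.
\]
By~\eqref{eq:basic} and~\eqref{eq:ordinary}, this is at least $|b_i(x)|$ for every $x\in T_i\setminus F_i$. Thus $\{T_i:i\in J\}$ is $\cF$-robust.

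\medskip\noindent\emph{The weight.}
At most two vertices leave $S_i$, and neither is in $E_i$. So $w(T_i)\ge(1-2\delta)W_i$. Since $(1-2\delta)^2\ge1-4\delta$, both claims follow from Lemma~\ref{lem:survivors}(iii).
\end{proof}

\subsection{Planar and Minor-Free Graphs}\label{sec:minorfree}

Losing a single leaf can unbalance a district. We therefore need subgraphs of bounded treewidth in which most vertices keep all of their edges.

\begin{lemma}\label{lem:cover}
Fix a proper minor-closed class $\cG$ and $\delta>0$. There are a constant $k$ and a polynomial-time algorithm that, given $G\in\cG$, returns spanning subgraphs $G_1,\dots,G_m$ of treewidth at most $k$ such that every vertex $v$ has $N_{G_s}(v)=N_G(v)$ for at least $(1-\delta)m$ indices $s$.
\end{lemma}

For planar graphs this is Baker's construction~\cite{Baker}. Take $m=\lceil2/\delta\rceil$, and form $G_s$ by deleting the edges between breadth-first layers $q$ and $q+1$ for all $q\equiv s\pmod m$. For the general case we use Dvo\v{r}\'ak's theorem that proper minor-closed classes have efficiently computable thin systems of overlays. We state it for neighborhoods of radius one.

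\begin{fact}[\cite{Dvorak}]\label{fact:overlay}
Fix a proper minor-closed class $\cG$ and $\delta>0$. There are a constant $k$ and a polynomial-time algorithm that, given $G\in\cG$, returns graphs $O_1,\dots,O_m$ of treewidth at most $k$, with $m\ge1$, and homomorphisms $\pi_s:O_s\to G$ such that for every vertex $v$ of $G$:
\begin{enumerate}[itemsep=0pt,label=(\roman*)]
\item for each $s$, some $x\in\pi_s^{-1}(v)$ satisfies $\pi_s(N_{O_s}(x))=N_G(v)$;
\item $\frac1m\sum_{s=1}^m|\pi_s^{-1}(v)|\le1+\delta$.
\end{enumerate}
\end{fact}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Call $v$ \emph{safe} for $s$ if $|\pi_s^{-1}(v)|=1$. Preimages are nonempty by (i), so (ii) shows that each vertex is safe for at least $(1-\delta)m$ indices. Let $G_s$ consist of the edges of $G$ that have at least one end safe for $s$. A safe vertex then keeps all of its edges.

For each $v$, let $\varphi(v)\in\pi_s^{-1}(v)$ be a vertex as in (i). The map $\varphi$ is injective. If $uv$ is an edge of $G$ and $u$ is safe for $s$, then $\varphi(v)$ has a neighbor in $\pi_s^{-1}(u)=\{\varphi(u)\}$. So $G_s$ is isomorphic to a subgraph of $O_s$ and has treewidth at most $k$.
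\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\eps\le1$. Let $d\ge1$ be the out-degree bound for $\cG$, and put $\delta=\min\{\frac{\eps}{15},\frac{c-2}{10(c-1)}\}$. If $K_{2,t}\notin\cG$ for some $t$, put $M=\max\{2d,t+1\}$, so that no graph in $\cG$ has a $K_{2,M-1}$ subgraph. Otherwise put $M=2d$. The algorithm has three steps.
\begin{enumerate}[itemsep=0pt]
\item Orient $G$ with out-degrees at most $d$, and list the family $\cF$ of Lemma~\ref{lem:structure}.
\item Compute the subgraphs $G_1,\dots,G_m$ of Lemma~\ref{lem:cover}.
\item Apply Lemma~\ref{lem:robust} to each $G_s$ with the family $\cF$, and return the heaviest result.
\end{enumerate}
Every step takes polynomial time. A star district of $G_s$ is also a star district of $G$, so the output is feasible.

Let $\cT'$ be the $\cF$-robust districting given by Lemma~\ref{lem:structure}. A district of $\cT'$ whose center keeps all of its edges in $G_s$ is a star district of $G_s$, with the same core. By averaging over $s$, some $G_s$ has an $\cF$-robust star districting of weight at least $(1-\delta)w(\cT')$. So the output weighs at least $(1-5\delta)\OPT/2$, and at least $(1-5\delta)\OPT$ in case (2). Both guarantees follow from $1/(1-5\delta)\le1/(1-\eps/3)\le1+\eps/2$.
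\end{proof}

\section{Algorithms for Other Settings}\label{sec:variants}

\subsection{Small Populations or Relaxed Balance}

The barrier at $2$ needs both large numbers and exact balance. If either is removed, Lemma~\ref{lem:structure} is not needed and we get an approximation scheme. For star districts, part (2) below extends the scheme of~\cite{CCDGHY} from apex-minor-free graphs to all minor-free graphs.

\begin{theorem}\label{thm:ptas}
Fix a proper minor-closed class $\cG$ and rationals $c\ge2$ and $\eps,\gamma>0$. On graphs in $\cG$ we can compute
\begin{enumerate}[itemsep=0pt,label=(\arabic*)]
\item a $(1+\eps)$-approximation in time polynomial in $n$ and $w(V)$;
\item in polynomial time, a $(c+\gamma)$-balanced star districting of weight at least $\OPT/(1+\eps)$, where $\OPT$ is the $c$-balanced optimum.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:cover} with $\delta=\eps/(1+\eps)$. By averaging, the $c$-balanced optimum of some $G_s$ is at least $\OPT/(1+\eps)$. It suffices to match this optimum on each $G_s$.

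For (1), use Lemma~\ref{lem:dp} with one template per center. Take $A=V$ and $g=(p_1,p_2,0)$, and let $\Phi$ be given by the two balance inequalities.

For (2), put $c'=c+\gamma$ and let $\ell_j'=\ell_j+\gamma p_j$ be the balance functions for $c'$. A $c$-balanced district $S$ has $\ell'_j(S)\ge\gamma w(S)/c$, while $|\ell_j'(x)|\le c'w(x)$ for every $x$. So the vertices of $S$ with weight more than $\gamma w(S)/(cc')$ form a core with respect to $c'$. There are at most $cc'/\gamma$ of them. Apply Lemma~\ref{lem:robust} with parameter $c'$ and the family of all sets of at most this size.
\end{proof}

\subsection{Separate Objectives and Threshold Districts}

Chen et al.~\cite{CCDGHY} allow an objective $\omega:V\to\mathbb Z_{\ge0}$ that is unrelated to the populations. They also study \emph{threshold districts}, for which balance is replaced by the condition $p_1(S)\ge\Gamma$ with a given number $\Gamma$.

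\begin{theorem}\label{thm:objective}
Both guarantees of Theorem~\ref{thm:main} hold for maximizing $\omega$ over $c$-balanced star districtings, and for maximizing $\omega$ over threshold star districtings.
\end{theorem}

\begin{proof}
For balanced districts, start Section~\ref{sec:scans} from a solution that is optimal for $\omega$, and keep $W_i=w(S_i)$ and the lists unchanged. Add to $E_i$ the vertices $x\in S_i$ with $\omega(x)>\delta\,\omega(S_i)$, and increase $\kappa$ by $\lfloor1/\delta\rfloor$. Measure value by $\omega$ in Lemmas~\ref{lem:dp}, \ref{lem:robust}, and~\ref{lem:survivors}, and in the final averaging. The proof that $F_i$ is a core is unchanged. The at most two vertices that leave $S_i$ are outside $E_i$, so $\omega(T_i)\ge(1-2\delta)\,\omega(S_i)$.

For threshold districts, make the same changes, put $w=\ell_1=a_i=p_1$, and omit everything that concerns $\ell_2$ and $b_i$. Take $\delta=\eps/15$. In the definition of a core, replace $\ell_1(S)$ by $p_1(S)-\Gamma$. In the templates of Lemma~\ref{lem:robust}, replace $\ell_1(F)$ by $p_1(F)-\Gamma$. Now $\beta_i=0$ and $p_1(S_i)\ge\Gamma$, so~\eqref{eq:gain} gives $p_1(T_i)-\Gamma\ge\alpha_i$. By~\eqref{eq:range}, $F_i$ is again a core of $T_i$.
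\end{proof}

\appendix

\section{Omitted Proof from Section~\ref{sec:hardness}}\label{app:hard}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We reduce from \textsc{Partition}, which is $\NP$-hard~\cite{Karp}. Its input consists of positive integers $s_1,\dots,s_t$, with $t\ge2$ and even sum $2X$. The question is whether some of them sum to $X$.

Write $c-1=\mu/\nu$ with positive integers $\mu,\nu$, and put $\Lambda=\lceil4\nu X/\eps\rceil$. Take $K_{2,t}$ with \emph{hubs} $u_1,u_2$ on one side and \emph{items} $x_1,\dots,x_t$ on the other. Item $x_k$ has populations $(\nu s_k,0)$, and each hub has populations $(\nu\Lambda,\mu(\Lambda+X))$. Then
\[
\ell_1(x_k)=\mu s_k\qquad\text{and}\qquad\ell_1(u_1)=\ell_1(u_2)=-\mu X.
\]
Each hub has the same weight $h\ge\Lambda$, and the items have total weight $2\nu X$.

Suppose that a partition exists, and give one half of it to each hub. Both stars have $\ell_1=0$, and hence $\ell_2\ge0$ by~\eqref{eq:basic}. So $\OPT\ge2h$.

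Conversely, suppose that a $c$-balanced star districting covers both hubs. The hubs are not adjacent, so a star containing both is centered at an item and equals $\{x_k,u_1,u_2\}$. This set has $\ell_1=\mu(s_k-2X)<0$. The hubs therefore lie in different districts. In each of these districts the numbers $s_k$ of the items sum to at least $X$, so they form a partition. Consequently, if no partition exists, then $\OPT\le h+2\nu X$.

Finally, $(2-\eps)(h+2\nu X)<2h-\eps h+4\nu X\le2h$. So a $(2-\eps)$-approximation has weight more than $h+2\nu X$ if and only if a partition exists.
\end{proof}

\section{Dynamic Programming: Proof of Lemma~\ref{lem:dp}}\label{app:dp}

\begin{proof}
Discard the templates with $v\notin A$, since they accept nothing. Compute a tree decomposition of width at most $k$~\cite{Bodlaender}. Convert it to a nice tree decomposition with empty root and leaf bags, in which each edge is introduced exactly once, at a node whose bag contains both of its ends~\cite[Chapter~7]{Cygan}. For a node $y$, let $G^y$ be the graph of the vertices and edges introduced at or below $y$.

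A \emph{partial solution} at $y$ is a collection of vertex-disjoint star subgraphs of $G^y$, each with a designated center and possibly no leaves. Each star is labeled by a template $(v,A,g,\Phi)$ such that $v$ is its center and $A$ contains its vertices. If the center is not in the bag of $y$, we require that the template accepts the vertex set of the star. The \emph{value} of a partial solution is the total weight of its vertices outside the bag.

The \emph{signature} of a partial solution gives each vertex of the bag a state. The state is \emph{unused}, or \emph{leaf}, or a pair $(\tau,z)$. A pair means that the vertex is a center with template $\tau$, and that $z$ is the sum of $g$ over its leaves. With $q$ templates there are at most $(2+q(2nB+1)^3)^{k+1}$ signatures. For each node and signature we compute the maximum value of a partial solution, using the following transitions.
\begin{itemize}[itemsep=2pt]
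\item \textbf{Leaf node.} The empty signature has value $0$.
\item \textbf{Introduce vertex $v$.} The vertex is isolated in $G^y$. Its state is unused, or $(\tau,0)$ for a template $\tau$ with center $v$. The value is unchanged.
\item \textbf{Introduce edge $xv$.} We may ignore the edge. Alternatively, if $x$ is unused, $v$ has state $(\tau,z)$, and $x$ is in the set $A$ of $\tau$, we may make $x$ a leaf and change the state of $v$ to $(\tau,z+g(x))$. The same holds with $x$ and $v$ exchanged. The value is unchanged.
\item \textbf{Forget vertex $v$.} If $v$ has state $(\tau,z)$, we require $z+g(v)\in\Phi$. We add the weight of $v$ to the value unless $v$ is unused.
\item \textbf{Join.} Two signatures are compatible if each vertex of the bag is a center with the same template on both sides, or is unused on both sides, or is a leaf on one side and unused on the other. In the first case the vectors $z$ are added, and in the last case the vertex becomes a leaf. The values are added.
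\end{itemize}
Each transition turns partial solutions at the children into a partial solution at $y$ with the stated signature and value. Conversely, every partial solution at $y$ arises in this way from its restrictions to the children. At a join, this holds because the two graphs share no edges and no vertices outside the bag. A star centered outside the bag thus lies on one side, and a star centered in the bag splits into two stars with disjoint sets of leaves.

The root bag is empty, so the entry at the root is the maximum weight of a collection of disjoint accepted sets. Tracing back the transitions recovers such a collection.
\end{proof}

\end{document}
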